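\documentclass{IEEEtran}
\usepackage{amsmath,amsfonts,amssymb,tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}
\title{Beyond the Minimum Cut: the High-SNR Capacity of the Gaussian $N$-Relay Diamond Network with Separated Source Links}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The capacity of the Gaussian $N$-relay diamond network is known to lie within $\log N$ bits of its minimum cut. We ask where in this interval it lies. We give a closed-form expression in the values of $N+1$ cuts, and show that it equals the capacity up to an error that vanishes as the source-to-relay links become separated in strength. The error bound is independent of $N$ and of the relay-to-destination gains, which are arbitrary. When several cuts are close to minimal, the capacity is strictly below the cut-set bound. It is then approached by letting the weak relays compress, the strong relays decode, and one relay in between do both. For example, the anti-symmetric two-relay network falls short of its cut-set bound by the logarithm of the golden ratio, in the limit of large gains.

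We also determine, for every $N$, the largest possible loss of capacity with respect to the combinatorial minimum cut. It is $\log\frac{N+1}{2}$ for odd $N$ and $\log\frac{1+\sqrt{1+N^2}}{2}$ for even $N$. This gives a network simplification theorem whose additive term is optimal for every odd number of selected relays.
\end{abstract}

\section{Introduction}

Suppose that a source reaches a destination through $N$ parallel relays, with a Gaussian broadcast channel in the first hop and a Gaussian multiple-access channel in the second. In a wired network, the smallest cut would tell us the capacity and the other cuts would be irrelevant. In this wireless network the smallest cut gives an approximation. Nazaroglu, \"Ozg\"ur and Fragouli \cite{NOF} showed that it has a simple form: up to $O(\log N)$ bits, the cut-set bound equals
\begin{equation}\label{eq:omega}
\omega=\min_{\Lambda\subseteq[N]}\Big(\max_{i\in\Lambda}R_{id}+\max_{i\notin\Lambda}R_{is}\Big),
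\end{equation}
where $R_{is}$ and $R_{id}$ are the capacities of the two links of relay $i$. They used this form to prove that some $k$ relays always retain about a fraction $k/(k+1)$ of the capacity.

Results of this kind leave a gap, which does not close as the SNR grows. They do not say whether the gap is due to the relaying strategy or to the upper bound, nor what the best strategy is. In this paper we ask: what is the capacity itself, and how does it depend on the cuts that are not the smallest?

Take the two-relay example of \cite[Fig.~2(b)]{NOF}. With unit power and unit noise, relay 1 has gain $t$ from the source and $t^2$ to the destination, while relay 2 has gains $t^2$ and $t$. Three cuts have value $4\log t+o(1)$ as $t\to\infty$. Sending separate messages through the two relays loses one bit with respect to this value. We will show that
\begin{equation}\label{eq:golden}
C=4\log t-\log\frac{1+\sqrt5}{2}+o(1).
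\end{equation}
So part of the bit can be recovered, and the remaining $0.694$ bits are lost by every strategy.

Our main result is the general form of \eqref{eq:golden}. Order the relays by their source links. Let $c_j$, $0\le j\le N$, be the value of the cut that places the $j$ weakest relays with the destination, and give this cut the weight $w_j=2^{-c_j}$. Let $m$ be a weighted median of the cuts, and let $A$ and $B$ be the total weights before and after it. Then
\begin{equation}\label{eq:intro}
C=-\log\frac{w_m+\sqrt{w_m^2+4AB}}{2}+o(1).
\end{equation}
The error vanishes as the differences between the first-hop link capacities grow, uniformly in $N$ and in the second hop. If one cut is far smaller than the others, \eqref{eq:intro} is the value of that cut. If all cuts are equal, as in the extremal networks of \cite{NOF}, it is about $\log(N/2)$ bits less.

The reason for this loss is that a relay has two ways to help, and both harm other cuts. If it decodes, the codewords must form clusters that it can tell apart. The empty space between the clusters is then lost to all stronger relays. If it forwards a description of its observation, it also forwards noise, which occupies part of the second hop in all earlier cuts. The two penalties travel in opposite directions. It is therefore best to compress at one end of the ordering and decode at the other.

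We prove \eqref{eq:intro} by reducing both directions to one geometric problem, that of fitting $N+1$ triangles into a square. Every arrangement of triangles gives a coding scheme. Conversely, every code gives an arrangement, up to a small error. Its horizontal coordinates are entropy powers of the codebook at different resolutions, and its vertical coordinates measure the noise that the relays forward.

The separation assumption is a real restriction. We do not determine the capacity when relays with comparable source links meet at the near-minimal cuts.

\section{Related Work and Positioning}

The diamond network was introduced by Schein and Gallager \cite{SG}. One line of work approximates its capacity by the cut-set bound. The general results of \cite{ADT,NNC} give a gap linear in $N$. This was reduced to about $2\log N$ in \cite{CO,SWF}, and to $\log N$ by Li and Kim \cite{LK}, in the units of a complex channel. Niesen and Diggavi \cite{ND} obtained a gap independent of $N$ when all relays are identical. We obtain a gap that is independent of $N$ and also vanishes, for relays with very different source links. Theorem~\ref{thm:gap} shows that the cut-set bound cannot provide such an approximation.

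A second line of work improves on the cut-set bound, mostly for channels in which one hop consists of noiseless links. For a single relay, see \cite{WO,WBO,EGN}. For two relays with noiseless links to the destination, see \cite{WOPS,GLL}. When the noiseless links are in the first hop, the capacity is known in some regimes where the cut-set bound is loose \cite{KLC,SBK}. Closest to our work is that of Kang and Ulukus \cite{KU}. They considered a discrete two-relay network with noiseless links to the destination, in which one relay sees the input without noise. They proved that the other relay should both decode and compress. Our median relay plays this role. Our work differs in that both hops are wireless and there may be any number of noisy relays.

Several of our tools are borrowed. Combining decoding with compression goes back to \cite{CEG}, and was applied to parallel relays in \cite{SSSK}. Beamforming with nested messages appears in \cite{LK}. We parametrize the superposition code through broadcast--multiple-access duality \cite{JVG}, as in \cite{CO}. Charging each relay for the noise it forwards is familiar from the CEO problem \cite{Oo05}. The key inequality in our converse is Courtade's strong entropy power inequality \cite{Cou}. What we add is a way to apply it at all resolutions at once, across a multiple-access channel, with errors that do not accumulate over the relays.

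\section{Model}

We use the complex Gaussian diamond network of \cite{NOF}, with fixed gains known to all nodes. After scaling and compensating for the phases, one channel use is described by
\[
Y_i=\sqrt{g_i}\,X+Z_i,\qquad Y=\sum_{i=1}^N a_iX_i+Z .
\]
Here $X$ is sent by the source, relay $i$ receives $Y_i$ and sends $X_i$, and the destination receives $Y$. The noises are independent $\mathcal{CN}(0,1)$ variables, and every node has average power at most $1$. The input of a relay is a causal function of its own observations. The capacity is $C$, the cut-set bound is $\overline C$, and $C_k$ is the largest capacity of a subnetwork with $k$ relays. Logarithms are to base 2.

We assume $a_i>0$ and $0<g_1\le\dots\le g_N$, and put $g_0=0$. The link capacities are $R_{is}=\log(1+g_i)$ and $R_{id}=\log(1+a_i^2)$. An empty maximum in \eqref{eq:omega} is zero. For $0\le j\le N$, define
\[
S_j=\sum_{i\le j}g_i,\qquad H_j=\sum_{i>j}a_i .
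\]
We recall from \cite[Sec.~V]{NOF} that
\begin{equation}\label{eq:cutset}
\omega\le\overline C\le\min_j\log\big[(1+S_j)(1+H_j^2)\big]\le\omega+3\log N .
\end{equation}

\section{Main Results}

The \emph{weight} of cut $j$ is
\[
w_j=\frac1{(1+g_j)(1+H_j^2)},\qquad 0\le j\le N .
\]
For a nonzero vector $x=(x_0,\dots,x_q)$ with nonnegative entries, write
\[
|x|=\sum_jx_j,\qquad A_m=\sum_{j<m}x_j,\qquad B_m=\sum_{j>m}x_j .
\]
An index $m$ is a \emph{median} if $|A_m-B_m|\le x_m$. For a median $m$, let
\begin{equation}\label{eq:lambda}
\lambda(x)=\frac{x_m+\sqrt{x_m^2+4A_mB_m}}{2}.
\end{equation}
A median always exists, and all medians give the same value (Lemma~\ref{lem:fan}). Our capacity formula is
\[
\Phi=-\log\lambda(w).
\]
It can be evaluated in $O(N)$ operations once the relays are sorted.

Given $\sigma>0$, we call cut $j$ \emph{isolated} if $j=0$ or
\[
1+S_{j-1}\le\sigma(1+g_j).
\]
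We call the network \emph{$\sigma$-separated} if the cuts that are not isolated have total weight at most $\sigma|w|$. Thus separation is required only at the cuts that matter.

\begin{theorem}\label{thm:main}
Let $0<\sigma\le1/16$. Every $\sigma$-separated Gaussian diamond network, with any number of relays, satisfies
\begin{equation}\label{eq:main}
\Phi-11\,\sigma^{1/4}\;\le\;C\;\le\;\Phi+12\,\sigma^{1/2}.
\end{equation}
\end{theorem}

\begin{remark}\label{rem:spacing}
Suppose that consecutive terms of $0,R_{1s},\dots,R_{Ns}$ differ by at least $\delta$ bits. Summing a geometric series shows that every cut is isolated for $\sigma=1/(2^\delta-1)$. Hence $C=\Phi+O(2^{-\delta/4})$, whatever $N$ and the second hop are. In particular, $C-\Phi\to0$ when $g_i$ grows like $\mathrm{SNR}^{\alpha_i}$ with distinct positive exponents $\alpha_i$.
\end{remark}

\begin{remark}
For $N=2$, with $g_1\to\infty$ and $g_2/g_1\to\infty$, the theorem reads
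\[
2^{-C}\sim\max\Big\{w_0,\;w_2,\;\frac{w_1+\sqrt{w_1^2+4w_0w_2}}2\Big\}.
\]
Taking $w_0\sim w_1\sim w_2\sim t^{-4}$ gives \eqref{eq:golden}.
\end{remark}

The next result needs no separation assumption. It settles how far the capacity can fall below \eqref{eq:omega}. Let $\kappa_N$ be the value of $\lambda$ at the vector of $N+1$ ones:
\[
\kappa_N=\begin{cases}(N+1)/2,&N\text{ odd},\\ \big(1+\sqrt{1+N^2}\big)/2,&N\text{ even}.\end{cases}
\]

\begin{theorem}\label{thm:gap}
Every Gaussian $N$-relay diamond network satisfies
\[
C\ge\omega-\log\kappa_N .
\]
For every $N$ this constant is the best possible. If $R_{is}=i\delta$ and $R_{id}=(N+1-i)\delta$, then both $\omega-C$ and $\overline C-C$ tend to $\log\kappa_N$ as $\delta\to\infty$.
\end{theorem}

Finally, we return to network simplification.

\begin{theorem}\label{thm:simp}
In every Gaussian diamond network with $N\ge k$ relays,
\[
C_k\ge\frac{k}{k+1}\,\omega-\log\kappa_k .
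\]
For every $k$ there is a sequence of networks with
\[
C_k\le\frac k{k+1}\,\omega-\log\frac{k+1}2+o(1).
\]
In particular, the first bound is optimal for odd $k$.
\end{theorem}

The two halves of Theorem~\ref{thm:main} are proved in Sections~\ref{sec:ach} and~\ref{sec:conv}. Theorems~\ref{thm:gap} and~\ref{thm:simp} are proved in Section~\ref{sec:cons}. We begin with the geometric problem that underlies all three.

\section{Fitting the Cuts into a Square}

Let us first describe the idea for $N=2$ at high SNR. Fix a rate $R$ and let $x_j=2^Rw_j$, so that the cut-set bound says $x_j\le1$. Suppose that relay 1 forwards $\log(1/v)$ bits of noise. Then cut 0 tightens to $x_0\le v$. Suppose also that the clusters it decodes fill a fraction $u$ of the signal space, per dimension. Then cut 2 tightens to $x_2\le u$. In return, as we will see, relay 1 can deliver $\log(g_1(1-uv))$ bits about the message, so that $x_1\le1-uv$. When the three cuts are equal, the best choice solves $x=1-x^2$. This is the origin of the golden ratio.

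In general, a \emph{fan} of order $q$ is a pair of sequences
\begin{align*}
1&=u_0\ge u_1\ge\dots\ge u_{q+1}=0,\\
0&=v_0<v_1\le\dots\le v_{q+1}=1 .
\end{align*}
For $0\le k\le q$, let
\begin{align}
D_k&=u_kv_{k+1}-u_{k+1}v_k\nonumber\\
&=(u_k-u_{k+1})v_{k+1}+u_{k+1}(v_{k+1}-v_k).\label{eq:D}
\end{align}
This is twice the area of the triangle formed by the origin and the points $P_k=(u_k,v_k)$ and $P_{k+1}$; see Fig.~\ref{fig:fan}. The fan \emph{carries} $x$ if $x_k\le D_k$ for all $k$.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=2.8]
\draw (0,0) rectangle (1,1);
\draw (0,0)--(1,0.3) (0,0)--(1,0.6) (0,0)--(0.6,1) (0,0)--(0.3,1);
\draw (1,0.6)--(0.6,1);
\node[right] at (1,0) {$P_0$};
\node[right] at (1,0.3) {$P_1$};
\node[right] at (1,0.6) {$P_2$};
\node[above] at (0.6,1) {$P_3$};
\node[above] at (0.3,1) {$P_4$};
\node[above] at (0,1) {$P_5$};
\end{tikzpicture}
\caption{A fan for four relays. A vertical step corresponds to compressing and a horizontal step to decoding. Relay 2 does both.}
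\label{fig:fan}
\end{figure}

\begin{lemma}\label{lem:fan}
The function $\lambda$ in \eqref{eq:lambda} is well defined and has the following properties.
\begin{itemize}
\item[(a)] It is homogeneous of degree one, nondecreasing in each entry, and unchanged when zero entries are inserted.
\item[(b)] $\max\{|x|/2,\max_jx_j\}\le\lambda(x)$, and $\lambda(x+y)\le\lambda(x)+|y|$ for $y\ge0$.
\item[(c)] If $x_0>0$, then some fan carries $x$ if and only if $\lambda(x)\le1$.
\end{itemize}
\end{lemma}

The proof is in Appendix~\ref{app:fan}. It shows that an optimal fan climbs the right edge of the square, cuts the corner once, and then follows the top edge.

\section{Weak Relays Compress, Strong Relays Decode}\label{sec:ach}

In our scheme, selected relays $o_1<\dots<o_q$ produce one bit string each. String $k$ is mapped to a Gaussian codeword, which relay $i$ transmits with amplitude $c_{ik}$. A string that contains only decoded bits is also known to all stronger relays, so they can beamform it.

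\begin{lemma}\label{lem:ach}
Let $0=o_0<o_1<\dots<o_q\le N$, and let $(u,v)$ be a fan of order $q\ge1$. Let $c_{ik}\ge0$, $1\le k\le q$, satisfy $\sum_kc_{ik}^2\le1$ for each relay $i$. Assume that $c_{ik}=0$ for $i<o_k$, and that $c_{ik}=0$ for $i>o_k$ unless $v_k=v_{k+1}$. Suppose that $b_k=\sum_ia_ic_{ik}>0$ for $1\le k\le q$, and put $b_{q+1}=0$. Then
\begin{equation}\label{eq:ach}
2^C\ge\min_{0\le k\le q}D_k\,(1+g_{o_k})(1+b_{k+1}^2).
\end{equation}
\end{lemma}

We first use the lemma to prove the lower bound in \eqref{eq:main}.

\medbreak
\textit{Proof of Theorem~\ref{thm:main}, lower bound:}
Let $\eta=\sigma^{1/4}\le1/2$. We say that relay $i$ \emph{owns} the interval $J_i=(H_i,H_{i-1}]$, whose length is $a_i$. Start with $L_0=H_0$. As long as $L_{k-1}>0$, let $o_k$ be the owner of the point $L_{k-1}$, and set
\[
L_k=\min\{H_{o_k},\ \eta L_{k-1}\}.
\]
The owners strictly increase, and the process ends with $o_q=N$ and $L_q=0$. Call step $k$ \emph{private} if $L_k=H_{o_k}$, and \emph{shared} otherwise. Steps $0$ and $q$ are private.

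Let $c_{ik}$ be the fraction of $J_i$ that lies in $(L_k,L_{k-1}]$. Then $\sum_kc_{ik}^2\le\sum_kc_{ik}=1$. Only relays $i\ge o_k$ have $c_{ik}>0$, and only relay $o_k$ does if step $k$ is private. Moreover,
\begin{equation}\label{eq:b}
b_k=L_{k-1}-L_k\ge(1-\eta)L_{k-1}.
\end{equation}

Define
\[
y_k=\frac1{(1+g_{o_k})(1+L_k^2)},\qquad0\le k\le q .
\]
For a private step, $y_k=w_{o_k}$. For a shared step, $L_k=\eta L_{k-1}$, and so
\[
y_k\le\frac{\eta^{-2}}{(1+g_{o_k})(1+L_{k-1}^2)} .
\]
This is at most $\eta^{-2}w_{o_k}$, since $L_{k-1}>H_{o_k}$. If cut $o_k$ is isolated, it is also at most $\eta^{-2}\sigma y_{k-1}$. Let $\Sigma$ be the sum of $y_k$ over the shared steps. Using the first bound for the cuts that are not isolated and the second for the others, we get
\[
\Sigma\le\eta^{-2}\sigma(|w|+|y|)\le\eta^2(2|w|+\Sigma).
\]
Since $|w|\le2\lambda(w)$, it follows that
\[
\tau:=\sqrt{\Sigma/\lambda(w)}\le\frac{2\eta}{\sqrt{1-\eta^2}}\le2.31\,\eta .
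\]

Put $x=y/\lambda(w)$. The private entries of $x$ form a subsequence of $w/\lambda(w)$, so some fan carries them by Lemma~\ref{lem:fan}. Extend it to a fan $(u,v)$ of order $q$ by taking $P_{k+1}=P_k$ at each shared step. If $\tau>0$, replace it by
\[
u_k'=\frac{u_k+\tau^{-1}\sum_{i\ge k,\ i\text{ shared}}x_i}{1+\tau},\qquad
v_k'=\frac{v_k+\tau}{1+\tau},
\]
except that $v_0'=0$. This is again a fan, and $v'_k=v'_{k+1}$ at the shared steps. By \eqref{eq:D}, it satisfies $D_k'\ge x_k/(1+\tau)^2$ for every $k$, private or shared.

Lemma~\ref{lem:ach} and \eqref{eq:b} now give
\[
C\ge\Phi-2\log(1+\tau)+2\log(1-\eta)\ge\Phi-6.7\eta-4\eta .
\]
This proves the lower bound. \hfill$\square$

\medbreak
\textit{Proof of Lemma~\ref{lem:ach}:}
Write $g_k$ and $Y_k$ for $g_{o_k}$ and $Y_{o_k}$. We may take $u_1=1$, since raising $u_1$ does not decrease any $D_k$. Fix $R>0$ such that $2^R$ is smaller than the right side of \eqref{eq:ach}.

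\emph{1) The code.} Consider any parameters
\[
1=u_1\ge\dots\ge u_{q+1}\ge0,\qquad0=Q_0\le\dots\le Q_q,
\]
with $Q_k<g_k$ for $k\ge1$. Set $M_0=1$, $\alpha_0=1$, and
\[
M_k=M_{k-1}+g_k(u_k-u_{k+1}),\qquad\alpha_k=u_{k+1}/M_k .
\]
The source sends the sum of $q+1$ independent Gaussian layers. Layer $k\le q$ has power $\alpha_{k-1}-\alpha_k\ge0$, and the last layer has power $\alpha_q$. Let $U_k$ be the sum of the first $k$ layers. Layer $k\le q$ has rate
\[
I(U_k;Y_k|U_{k-1})=\log\frac{1+g_k\alpha_{k-1}}{1+g_k\alpha_k}=\log\frac{M_k}{M_{k-1}},
\]
and the last layer has rate $\log(1+Q_q\alpha_q)$. Every relay $i\ge o_k$ can successively decode layers $1,\dots,k$.

Relay $o_k$ also quantizes $Y_k$. Its test channel produces $\hat Y_k$ by adding independent Gaussian noise, so that the SNR of $X$ in $\hat Y_k$ is $Q_k-Q_{k-1}$. If this difference is zero, it does not quantize. Thus $\hat Y^k=(\hat Y_1,\dots,\hat Y_k)$ has total SNR $Q_k$, and
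\[
r_k:=I(Y_k;\hat Y_k|X)=-\log\Big(1-\frac{Q_k-Q_{k-1}}{g_k}\Big).
\]

String $k$ has two parts. The first is a Wyner--Ziv bin index for $\hat Y_k$, of rate
\[
I(Y_k;\hat Y_k|U_{k-1},\hat Y^{k-1})=r_k+\log\frac{1+Q_k\alpha_{k-1}}{1+Q_{k-1}\alpha_{k-1}} .
\]
The second is a portion of the message of layer $k$, of rate
\begin{multline*}
I(U_k;Y_k|U_{k-1})-I(U_k;\hat Y^k|U_{k-1})\\
=\log\frac{M_k}{M_{k-1}}-\log\frac{1+Q_k\alpha_{k-1}}{1+Q_k\alpha_k}.
\end{multline*}
This is nonnegative because $Q_k<g_k$.

Given the strings, the destination recovers $\hat Y_1,U_1,\hat Y_2,U_2,\dots$ in this order, and finally the last layer. It finds $\hat Y_k$ in its bin, using $(U_{k-1},\hat Y^{k-1})$ as side information. It finds the unsent portion of layer $k$ by joint typicality with $(U_{k-1},\hat Y^k)$. Averaged over the random codebooks, the transmitted layers are i.i.d., and the wrong codewords of a layer are independent of the observations. These steps therefore follow from the covering, Markov and packing lemmas, applied to fine discretizations of the Gaussian variables \cite[Chs.~3, 11, 12]{EK}. As usual, all rates are adjusted by arbitrarily small amounts.

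Put
\[
I_k=\log(M_k+Q_ku_{k+1})=\log M_k+\log(1+Q_k\alpha_k).
\]
Adding up, the message has rate $I_q$, and string $k$ has rate
\begin{equation}\label{eq:rho}
\rho_k=r_k+I_k-I_{k-1}.
\end{equation}

\emph{2) The parameters.} Take $u_k$ from the fan, and let
\[
Q_k=\max_{1\le i\le k}g_i\,(1-v_i/v_{i+1}).
\]
Then $r_k\le\log(v_{k+1}/v_k)$. In particular, there is no quantization when $v_k=v_{k+1}$. Since $M_{k-1}\ge1$ and $D_k\le v_{k+1}$,
\begin{equation}\label{eq:Ik}
2^{I_k}v_{k+1}\ge v_{k+1}+g_kD_k\ge(1+g_k)D_k .
\end{equation}
This also holds for $k=0$, where $I_0=0$ and $D_0=v_1$.

By \eqref{eq:Ik}, $I_q>R$, so we stop the construction early. Move the parameters continuously to their values in the order $Q_1,u_2,Q_2,u_3,\dots$. The quantity $M+Qu$ moves continuously from $1$ to $2^{I_q}$. Freeze $Q$ and $u$ when it first reaches $2^R$, say during stage $k^*$. The resulting code has rate $R$. No $r_k$ has increased, $I_k$ is unchanged for $k<k^*$, and the strings after $k^*$ are empty. For $k<k^*$, \eqref{eq:rho} and \eqref{eq:Ik} give
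\[
\sum_{i>k}\rho_i\le R-I_k-\log v_{k+1}<\log(1+b_{k+1}^2).
\]
For $k^*\le k<q$ the sum is zero, so it is again below $\log(1+b_{k+1}^2)$.

\emph{3) The second hop.} In the next block, the strings are sent using independent unit-power Gaussian codebooks and the amplitudes $c_{ik}$. Each relay knows the strings that it must send, and meets its power constraint. The destination sees a Gaussian multiple-access channel with gains $b_1,\dots,b_q$. Any set of strings with least index $k+1$ has total rate below $\log(1+b_{k+1}^2)$. The rates are thus inside the capacity region, and $R$ is achievable. \hfill$\square$

\section{Every Code Determines a Fan}\label{sec:conv}

We use the following inequality of Courtade \cite[Theorem~2]{Cou}, written for vectors in $\mathbb C^n$ with finite second moments. Let $V=V'+W$, where $W$ is Gaussian and independent of $V'$. If $V'\to V\to T$ is a Markov chain, then
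\begin{equation}\label{eq:courtade}
2^{\frac{h(V)-I(V';T)}n}\ge2^{\frac{h(V')-I(V;T)}n}+2^{\frac{h(W)}n}.
\end{equation}
From it we derive an upper bound that applies to every diamond network.

\begin{lemma}\label{lem:conv}
Let $\sigma=s^2$ with $0<s\le1/4$. Let $0=j_0<\dots<j_q\le N$ satisfy, for $0\le k<q$,
\[
1+S_{j_k}\le\sigma(1+S_{j_{k+1}}),\qquad H_{j_k}^2\ge1/s .
\]
Put $x_k=[(1+S_{j_k})(1+H_{j_k}^2)]^{-1}$ for $0\le k\le q$. Then
\[
2^C\lambda(x)\le\frac{1+s}{(1-s)(1-s^2)^2}\Big(1+\frac{2s}{(1-2s^2)^2}\Big).
\]
\end{lemma}

\medbreak
\textit{Proof of Theorem~\ref{thm:main}, upper bound:}
Let $s=\sqrt\sigma$. List the isolated cuts in increasing order, and stop at the first one with $H_j^2<1/s$, or at the last one if there is no such cut. The listed cuts $j_0,\dots,j_q$ satisfy the hypotheses of Lemma~\ref{lem:conv}. Isolation also gives $1+S_{j_k}\le(1+\sigma)(1+g_{j_k})$, and hence $w_{j_k}\le(1+\sigma)x_k$.

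The other cuts are light. Those that are not isolated weigh at most $\sigma|w|\le2\sigma\lambda(w)$ in total. The $d$-th isolated cut after $j_q$, if it exists, weighs at most
\[
\frac{\sigma^d}{1+g_{j_q}}\le\sigma^d(1+1/s)\,w_{j_q}\le\sigma^d(1+1/s)\,\lambda(w).
\]
These bounds sum to at most $\frac s{1-s}\lambda(w)$. By Lemma~\ref{lem:fan},
\[
\Big(1-2s^2-\frac s{1-s}\Big)\lambda(w)\le(1+s^2)\lambda(x).
\]
Combining this with Lemma~\ref{lem:conv},
\begin{align*}
C-\Phi\le{}&\log\frac{(1+s)(1+s^2)}{(1-s)(1-s^2)^2}-\log\Big(1-2s^2-\frac s{1-s}\Big)\\
&+\log\Big(1+\frac{2s}{(1-2s^2)^2}\Big).
\end{align*}
The sum of the first two terms is convex on $[0,1/4]$, vanishes at $0$, and is below $1.9$ at $1/4$. It is therefore at most $7.6s$. The last term is at most $3.8s$. This completes the proof of Theorem~\ref{thm:main}. \hfill$\square$

\medbreak
\textit{Proof of Lemma~\ref{lem:conv}:}
The case $q=0$ follows from \eqref{eq:cutset}, so let $q\ge1$. Fix a code of length $n$. From now on, all signals are vectors of length $n$. By Fano's inequality, it suffices to prove the bound with $C$ replaced by $R=I(X;Y)/n$.

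Write $\tilde S_k=S_{j_k}$ and $\tilde H_k=H_{j_k}$. The hypothesis implies $\tilde S_k\le\sigma\tilde S_{k+1}$ and $1+1/\tilde S_1\le1/(1-\sigma)$. Let $\mathbf Z_k$ be the collection of the noises $Z_i$ with $j_{k-1}<i\le j_k$.

\emph{1) The vertical coordinates.} Let $Z'$ be an independent copy of $Z$. Introduce auxiliary receivers that hear only the weaker relays:
\[
T_k=\sum_{i\le j_k}a_iX_i+Z',\qquad0\le k\le q .
\]
Given $X$, the relay inputs are independent. Hence, for $k\ge1$,
\[
r_k:=\tfrac1nI(\mathbf Z_k;T_k|X)=\tfrac1n\big[h(T_k|X)-h(T_{k-1}|X)\big].
\]
Define $v_0=0$ and $v_k=2^{-(r_k+\dots+r_q)}$ for $1\le k\le q+1$.

For $0\le k<q$ we have
\[
nR\le I(X;T_k)+h(Y|T_k)-h(Y|T_k,X).
\]
The difference $Y-T_k$ has power at most $2+\tilde H_k^2$, so
\[
h(Y|T_k)-h(Z)\le n\log(2+\tilde H_k^2).
\]
Let $F=\sum_{j_k<i\le j_q}a_iX_i$. Conditioning on $Z'$ and on the noises of all relays that do not appear in $F$ gives
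\begin{align*}
h(Y|T_k,X)-h(Z)&\ge I(F;F+Z|X)\\
&\ge I(F;F+T_k|X)\\
&=h(T_q|X)-h(T_k|X).
\end{align*}
The second step holds because, given $X$, the vector $T_k$ is $Z'$ plus a term independent of $(F,Z')$. The last expression equals $-n\log v_{k+1}$. Therefore
\begin{equation}\label{eq:cutk}
2^R\le(1+s)(1+\tilde H_k^2)\,v_{k+1}\,2^{I(X;T_k)/n}.
\end{equation}

\emph{2) The horizontal coordinates.} For $1\le k\le q$, let $\nu_k=\tilde S_k/(1-s)$ and
\[
p_k=\frac1{\pi e}\,2^{h(X+Z/\sqrt{\nu_k})/n}.
\]
Adding independent noise increases entropy, so $p_1\ge\dots\ge p_q$. The power constraint gives $p_1\le1+1/\nu_1\le1/(1-\sigma)$. Define $u_0=1$, $u_{q+1}=0$, and $u_k=p_k/p_1$ for $1\le k\le q$. Then $(u,v)$ is a fan.

\emph{3) Linking the coordinates.} Fix $1\le k<q$. A sufficient statistic for $X$ from the first $j_k$ relays is $X+W_k$, where
\[
W_k=\frac1{\tilde S_k}\sum_{i\le j_k}\sqrt{g_i}\,Z_i .
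\]
Let $N_k$ be fresh white Gaussian noise of variance $s(1-s)/\tilde S_k$, and set
\begin{equation}\label{eq:V}
V=X+(1-s)W_k+N_k .
\end{equation}
The noise $V-X$ has variance $1/\nu_k$, and is uncorrelated with $X+W_k-V$. Thus $X+W_k$ is $V$ plus independent noise. Splitting $V-X$ into two independent Gaussian parts, we obtain a Markov chain
\[
X\to V'\to V\to X+W_k\to T_k ,
\]
in which $V'-X$ has variance $1/\nu_{k+1}$.

Apply \eqref{eq:courtade} with $T=T_k$, and multiply by $2^{I(V';T_k)/n}/(\pi e)$. This gives
\[
p_k\ge p_{k+1}2^{-I(V;T_k|V')/n}+\Big(\frac1{\nu_k}-\frac1{\nu_{k+1}}\Big)2^{I(V';T_k)/n}.
\]
Let $\hat r_k=I(V;T_k|X)/n$. The Markov chain implies $I(V;T_k|V')\le n\hat r_k$ and $I(V';T_k)\ge I(X;T_k)$. Since $\nu_k\le\sigma\nu_{k+1}$, we conclude that
\begin{equation}\label{eq:info}
2^{I(X;T_k)/n}\le\frac{\nu_k}{(1-\sigma)^2}\big(u_k-u_{k+1}2^{-\hat r_k}\big).
\end{equation}

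The quantity $\hat r_k$ can exceed $r_k$, because $V$ also contains some noise from the weaker relays. The term $N_k$ in \eqref{eq:V} is there to mask that noise. Appendix~\ref{app:noise} shows that
\begin{equation}\label{eq:noise}
2^{-\hat r_k}\ge\frac{v_k}{v_{k+1}}\Big(1-\sum_{i=1}^{k-1}\epsilon_{k-i}\Big(1-\frac{v_i}{v_{i+1}}\Big)\Big),
\end{equation}
where $\epsilon_d=(2\sigma)^d/s$. For $i<k$ we have $v_k(1-v_i/v_{i+1})\le v_k-v_i$. Hence
\begin{equation}\label{eq:E}
v_{k+1}\big(u_k-u_{k+1}2^{-\hat r_k}\big)\le D_k+E_k,
\end{equation}
where $E_k=\sum_{i=1}^{k-1}\epsilon_{k-i}(v_k-v_i)$. Put $E_0=E_q=0$. For each $d$, the differences $v_k-v_{k-d}$ sum to at most $d$. So, regardless of $q$,
\begin{equation}\label{eq:sumE}
\sum_kE_k\le\sum_{d\ge1}d\,\epsilon_d=\frac{2s}{(1-2s^2)^2}.
\end{equation}

\emph{4) Conclusion.} Let $K=(1+s)/[(1-s)(1-\sigma)^2]$. For $1\le k<q$, \eqref{eq:cutk}, \eqref{eq:info} and \eqref{eq:E} give
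\begin{equation}\label{eq:final}
2^Rx_k\le K(D_k+E_k).
\end{equation}
For $k=0$ this follows from \eqref{eq:cutk}, since $I(X;T_0)=0$ and $D_0=v_1$. For $k=q$, we use
\begin{align*}
nR&\le I(X;Y_1,\dots,Y_{j_q})+I(X;Y|Y_1,\dots,Y_{j_q})\\
&\le n\log(\nu_qp_q)+n\log(1+\tilde H_q^2),
\end{align*}
which holds because $\nu_q\ge\tilde S_q$. As $D_q=u_q$, this gives \eqref{eq:final} again.

The fan carries the vector $D$, so $\lambda(D)\le1$. By Lemma~\ref{lem:fan} and \eqref{eq:final}, $2^R\lambda(x)\le K(1+\sum_kE_k)$. The claim follows from \eqref{eq:sumE}. \hfill$\square$

\section{The Minimum Cut and the Best $k$ Relays}\label{sec:cons}

\textit{Proof of Theorem~\ref{thm:gap}:}
Let $o_0=0$. While $o_k<N$, let $o_{k+1}$ be the last index that maximizes $a_i$ over $i>o_k$. This ends with $o_q=N$ for some $q\le N$. Let relay $o_k$ send string $k$ alone at full power, so that $b_k=a_{o_k}$. Then
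\[
\log\big[(1+g_{o_k})(1+b_{k+1}^2)\big]=\max_{i\le o_k}R_{is}+\max_{i>o_k}R_{id}\ge\omega .
\]
By Lemma~\ref{lem:fan}, some fan of order $q$ has $D_k\ge1/\kappa_q\ge1/\kappa_N$ for all $k$. Lemma~\ref{lem:ach} gives $C\ge\omega-\log\kappa_N$.

Now let $R_{is}=i\delta$ and $R_{id}=(N+1-i)\delta$. The minimum in \eqref{eq:omega} is always attained by a set $\Lambda=\{j+1,\dots,N\}$, and each of these sets gives $N\delta$. Thus $\omega=N\delta$. As $\delta\to\infty$, we have $w_j=(1+o(1))2^{-N\delta}$ for all $j$, and $\overline C=N\delta+o(1)$ by \eqref{eq:cutset}. Theorem~\ref{thm:main} and Remark~\ref{rem:spacing} give $C=N\delta-\log\kappa_N+o(1)$. \hfill$\square$

\medbreak
On this network, a fan that stays on one edge of the square, apart from a single step, loses $\log N$ bits. Using both edges recovers almost one bit when $N$ is large, and nothing more can be recovered.

\medbreak
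\textit{Proof of Theorem~\ref{thm:simp}:}
By \cite[Lemma~1]{NOF}, some $k$ relays form a subnetwork whose value of \eqref{eq:omega} is at least $\frac k{k+1}\omega$. Applying Theorem~\ref{thm:gap} to it proves the first claim.

For the second, take $R_{is}=i\delta$ and $R_{id}=(N+1-i)\delta$, now with $\delta\to0$ and $\omega=N\delta\to\infty$. Consider any relays $i_1<\dots<i_k$. Put $i_0=0$, $i_{k+1}=N+1$, and $d_j=(i_{j+1}-i_j)\delta$ for $0\le j\le k$. The $d_j$ have mean $\bar d=(\omega+\delta)/(k+1)$. Cut $j$ of the subnetwork has the value $\omega+\delta-d_j$ in \eqref{eq:omega}. Let $c=3\log k+\log\frac{k+1}2$.

If some $d_j\ge\bar d+c$, then \eqref{eq:cutset} bounds the capacity of the subnetwork by $\frac k{k+1}(\omega+\delta)-\log\frac{k+1}2$.

Otherwise, every $d_j$ is at least $\bar d-kc$, which tends to infinity. Theorem~\ref{thm:main} then applies to the subnetwork with $\sigma\to0$, and its weights are $(1+o(1))2^{d_j-\omega-\delta}$, uniformly over the choice of relays. By Lemma~\ref{lem:fan}(b) and the arithmetic--geometric mean inequality,
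\[
\lambda(w)\ge\frac{|w|}2\ge(1-o(1))\,\frac{k+1}2\,2^{\bar d-\omega-\delta}.
\]
This gives the same bound up to $o(1)$. \hfill$\square$

\section{Conclusions}

We determined the capacity of the Gaussian $N$-relay diamond network up to an error that vanishes, uniformly in $N$, as its source links become separated. The capacity depends on all the near-minimal cuts through \eqref{eq:intro}, and is approached by compressing before the median cut and decoding after it. It remains open to treat relays of comparable strength at these cuts, where combining their observations gives a further gain. In particular, we have not obtained a gap independent of $N$ for all diamond networks.

\appendices
\section{The Geometric Problem\\ \emph{(proof of Lemma~\ref{lem:fan})}}\label{app:fan}

Call $t>0$ \emph{admissible} for $x$ if, for some index $m$,
\begin{equation}\label{eq:adm}
A_m\le t,\qquad B_m\le t,\qquad x_mt+A_mB_m\le t^2 .
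\end{equation}
Any number larger than an admissible one is admissible. We first show that \eqref{eq:lambda} is the least admissible number.

The smallest $m$ with $A_m+x_m\ge B_m$ is a median, so medians exist. Fix any median $m$, and write $A=A_m$ and $B=B_m$. Let $t^*$ be the positive root of $f(t)=t^2-x_mt-AB$. Since $f(A)=A(A-x_m-B)\le0$, we have $A\le t^*$. Likewise $B\le t^*$. So $t^*$ is admissible, and no smaller number satisfies \eqref{eq:adm} with this $m$.

If $t$ satisfies \eqref{eq:adm} with a larger index, then $t\ge A+x_m>0$. Since $f(A+x_m)=A(A+x_m-B)\ge0$, we get $t\ge t^*$. Smaller indices are handled symmetrically. Thus $t^*$ is the least admissible number, and it does not depend on the choice of the median.

(a) Homogeneity and monotonicity follow from \eqref{eq:adm}. Inserting zeros preserves a median together with its values of $A$, $B$ and $x_m$.

(b) By \eqref{eq:adm}, $\lambda(x)$ is at least $A$, $B$ and $x_m$, and hence at least every entry. Also, $f(|x|/2)=((A-B)^2-x_m^2)/4\le0$, so $\lambda(x)\ge|x|/2$.

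Let $t=\lambda(x)$. Let $\alpha$ and $\beta$ be the sums of the entries of $y$ before and after $m$, and put $t'=t+|y|$. Then $t'\ge A+\alpha$ and $t'\ge B+\beta$. Moreover,
\begin{align*}
t'(t'-x_m-y_m)&\ge t(t-x_m)+t'(\alpha+\beta)\\
&\ge(A+\alpha)(B+\beta).
\end{align*}
So $t'$ is admissible for $x+y$.

(c) If $\lambda(x)\le1$, then \eqref{eq:adm} holds with $t=1$ for some $m$. Take
\[
P_k=\Big(1,\sum_{j<k}x_j\Big)\ \ (k\le m),\qquad
P_k=\Big(\sum_{j\ge k}x_j,1\Big)\ \ (k>m).
\]
This is a fan with $D_k=x_k$ for $k\ne m$, and $D_m=1-A_mB_m\ge x_m$.

Conversely, suppose that a fan carries $x$. Divide each $P_k$ by $\max\{u_k,v_k\}\in(0,1]$. The result is a fan, and no $D_k$ has decreased. Now there is an index $m\le q$ such that $u_k=1$ for $k\le m$ and $v_k=1$ for $k>m$. Telescoping gives $A_m\le v_m$ and $B_m\le u_{m+1}$. Hence
\[
x_m\le1-u_{m+1}v_m\le1-A_mB_m,
\]
and $t=1$ is admissible. \hfill$\square$

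\section{The Noise of the Weaker Relays\\ \emph{(derivation of \eqref{eq:noise})}}\label{app:noise}

Write
\[
W_k=\frac1{\tilde S_k}\sum_{i=1}^k\sqrt{\tilde S_i-\tilde S_{i-1}}\;\zeta_i ,
\]
where $\zeta_i$ is a standard Gaussian vector that is a linear function of $\mathbf Z_i$. Split $N_k$ into independent Gaussian parts $N_{k,1},\dots,N_{k,k-1}$ and a remainder, with $N_{k,i}$ carrying a fraction $2^{-(k-i)}$ of the variance. For $1\le i<k$, set
\[
O_i=\frac{1-s}{\tilde S_k}\sqrt{\tilde S_i-\tilde S_{i-1}}\;\zeta_i+N_{k,i}.
\]
The SNR of $\zeta_i$ in $O_i$ is at most
\[
\frac{2^{k-i}\tilde S_i}{s\,\tilde S_k}\le\epsilon_{k-i}.
\]
The squared correlation $\beta_i\in[0,1]$ between $\zeta_i$ and $O_i$ is therefore at most $\epsilon_{k-i}$.

Given $X$ and $\mathbf Z_k$, the vector $T_k$ is a known shift of $T_{k-1}$. Similarly, $V$ is a known shift of $\sum_{i<k}O_i$ plus independent noise. Hence
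\begin{align*}
n\hat r_k&\le I(\mathbf Z_k;T_k|X)+I(V;T_k|X,\mathbf Z_k)\\
&\le nr_k+\sum_{i<k}I(O_i;T_{k-1}|X,O_{i+1},\dots,O_{k-1})\\
&\le nr_k+\sum_{i<k}I(O_i;T_i|X).
\end{align*}
In the last step we also conditioned on $\mathbf Z_{i+1},\dots,\mathbf Z_{k-1}$. These are independent of $O_i$, so conditioning on them cannot decrease the $i$-th term, and it reduces $T_{k-1}$ to $T_i$.

The noise $N_{k,i}$ is independent of $(\zeta_i,T_i,X)$, and $\zeta_i$ is independent of $X$. As in \cite{Oo97}, the entropy power inequality conditioned on $(T_i,X)$ gives
\begin{align*}
2^{-I(O_i;T_i|X)/n}&\ge1-\beta_i+\beta_i\,2^{-I(\zeta_i;T_i|X)/n}\\
&\ge1-\beta_i(1-2^{-r_i}).
\end{align*}
Multiply these inequalities over $i<k$, and use $\prod_i(1-z_i)\ge1-\sum_iz_i$ for $z_i\in[0,1]$. Since $2^{-r_i}=v_i/v_{i+1}$, we obtain \eqref{eq:noise}. \hfill$\square$

\end{document}
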